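\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Standing waves for nonlinear Schr\"odinger and Dirac equations at supercritical frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $-\e^2\Delta u+V(x)u=|u|^{p-1}u$ in $\RN$, where $V$ has a positive local minimum. For every small $\e>0$ we find a solution which concentrates at this minimum and is exponentially small elsewhere. In contrast with earlier concentration theorems, $V$ may take arbitrary negative values on a bounded set. The linear part then typically has a kernel along a sequence $\e_j\to0$, and these resonant values are not excluded. The potential may also decay at infinity. The same proof applies to the nonlinear Dirac equation, where it removes the hypothesis that $|V|$ nowhere exceeds the mass.
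\end{abstract}

\section{Introduction}

This paper is concerned with standing waves of the equations
\begin{align*}
i\hbar\,\partial_t\Phi&=-\hbar^2\Delta\Phi+\mathcal V(x)\Phi-|\Phi|^{p-1}\Phi,\\
i\hbar\,\partial_t\Phi&=-i\hbar\,\alpha\cdot\nabla\Phi+\beta\Phi+\mathcal V(x)\Phi-|\Phi|^{p-1}\Phi,
\end{align*}
where $x\in\RN$, $N\ge1$, and $\mathcal V$ is an external potential. The first one models attractive Bose--Einstein condensates and self-focusing light beams. The second is its relativistic counterpart, with the mass normalized to $1$. There $\Phi$ is a spinor, and $\alpha_1,\dots,\alpha_N,\beta$ are anticommuting Hermitian matrices whose squares are the identity.

With $\Phi=e^{-iEt/\hbar}u(x)$, $\e=\hbar$ and $V=\mathcal V-E$, we arrive at
\begin{gather}
-\e^2\Delta u+V(x)u=|u|^{p-1}u,\qquad x\in\RN,\label{S}\\
-i\e\,\alpha\cdot\nabla u+\beta u+V(x)u=|u|^{p-1}u,\qquad x\in\RN.\label{D}
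\end{gather}
In \eqref{S} we take $u$ real. We look for solutions that vanish at infinity and form a spike at a prescribed local minimum of $V$ as $\e\to0$.

The theory of \eqref{S} is divided according to the frequency $E$. In the subcritical case $E<\inf\mathcal V$, that is $\inf V>0$, spikes were first found by Floer and Weinstein \cite{FW}. Del Pino and Felmer \cite{DF} showed that every potential well carries one; see also \cite{BJ,BT}. The critical case $\inf V=0$ was taken up by Byeon and Wang \cite{BW}. Potentials decaying at infinity were treated by Ambrosetti, Malchiodi and Ruiz \cite{AMR}, Moroz and Van Schaftingen \cite{MVS}, Bae and Byeon \cite{BB}, Di Cosmo and Van Schaftingen \cite{DVS} and, for coupled systems, Chen and Zou \cite{CZ}. For \eqref{D}, Ding and Xu \cite{DX} obtained a spike at every well when $\sup|V|<1$. Under the same bound Bartsch and Xu \cite{BX} reached other critical points of $V$. Borderline potentials with $\sup|V|=1$ are studied in \cite{CG,WZ,ZW}.

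{\it Each of these concentration results needs a global condition: $V\ge0$ on all of $\RN$ for \eqref{S}, and $|V|\le1$ on all of $\RN$ for \eqref{D}.} Much less is known when this condition fails, that is, at supercritical frequencies. Ding and Szulkin \cite{DS} and Ding and Wei \cite{DW} solved \eqref{S} for sign-changing $V$, but their global minimax arguments do not place the solution in a given positive well. For $N=1$ there are ODE techniques, see \cite{FT}. To our knowledge it has remained open whether the theorems of del Pino--Felmer and Ding--Xu hold at supercritical frequencies. We prove that they do.

We handle the two equations together by writing
\[
\begin{array}{llll}
P=-\Delta, &\ell=2, &\nu(\la)=\la &\quad\text{for \eqref{S}},\\[2pt]
P=-i\alpha\cdot\nabla+\beta, &\ell=1, &\nu(\la)=1-|\la| &\quad\text{for \eqref{D}},
\end{array}
\]
and $\cG:=\{\la\in\R:\nu(\la)>0\}$. Throughout, $p>1$, and $p<\frac{N+\ell}{N-\ell}$ if $N>\ell$. We put $q=p+1$, $q'=q/p$ and $\theta=\frac12-\frac1q$. Our hypotheses are the following.
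\begin{itemize}
\item[$({\bf V_1})$] $V\in C(\RN,\R)$, and there is a bounded open set $O$ such that
\[
V_0:=\inf_OV<\min_{\partial O}V\quad\text{and}\quad V_0\in\cG.
\]
\item[$({\bf V_2})$] One of the following holds:
\begin{itemize}
\item[(a)] $\liminf_{|x|\to\infty}|x|^2\nu(V(x))>0$;
\item[(b)] $P=-\Delta$, $N\ge3$, $p>\frac N{N-2}$, and $V\ge0$ outside some ball;
\item[(c)] $P=-\Delta$, $N\ge3$, $p=\frac N{N-2}$, and $\liminf_{|x|\to\infty}V(x)|x|^2\log|x|>0$.
\end{itemize}
\end{itemize}
Between the well and a neighborhood of infinity, only continuity is required.

The shape of a spike is governed by the constant coefficient problem
\begin{equation}\label{lim}
(P+\la)U=|U|^{p-1}U,\qquad U\in H^{\ell/2}(\RN),
\end{equation}
where $\la\in\cG$. A solution $U$ has energy $\theta\int|U|^q$. Define
\[
S(\la):=\sup_{\|\vp\|_{L^{q'}}=1}\ip{\vp}{(P+\la)^{-1}\vp},\qquad m(\la):=\theta\,S(\la)^{-\frac q{q-2}}.
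\]
The following facts are essentially known. We include a short proof.

\begin{proposition}\label{prop}
The function $m:\cG\to(0,\infty)$ is strictly increasing. If $0\le\chi\le1$ is measurable and $U\in H^{\ell/2}(\RN)\setminus\{0\}$ solves $(P+\la)U=\chi|U|^{p-1}U$, then $\theta\int\chi|U|^q\ge m(\la)$.
\end{proposition}

In particular, a solution of \eqref{lim} with energy $m(\la)$ is a least energy solution. Let $\cM:=\{x\in O:V(x)=V_0\}$. To describe the decay, fix a number $s$ and a function $\Gamma$ as follows:
\[
\begin{array}{lll}
\Gamma(r)=r^{-s}, & s>\max\{\frac2{p-1},\frac N2\}, &\text{in case (a)},\\[3pt]
\Gamma(r)=r^{-s}, & \frac2{p-1}<s<N-2, &\text{in case (b)},\\[3pt]
\Gamma(r)=r^{2-N}(\log r)^{-s}, & s\ge\frac1{p-1}, &\text{in case (c)}.
\end{array}
\]

\begin{theorem}\label{th1}
Consider either \eqref{S} or \eqref{D}, and assume $(V_1)$--$(V_2)$. There is $\e_0>0$ such that for every $\e\in(0,\e_0)$ the equation has a solution $\tilde u_\e\in\bigcap_{r<\infty}W^{\ell,r}_{loc}(\RN)$ with the following properties.
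\begin{itemize}
\item[(i)] $|\tilde u_\e|$ attains its maximum at a point $\tilde x_\e\in O$, and $\dist(\tilde x_\e,\cM)\to0$ as $\e\to0$.
\item[(ii)] Every sequence $\e\to0$ has a subsequence along which $\tilde u_\e(\tilde x_\e+\e\,\cdot)$ converges uniformly to a least energy solution of \eqref{lim} with $\la=V_0$.
\item[(iii)] There are $c,C>0$, independent of $\e$, such that
\[
|\tilde u_\e(x)|\le C\exp\Big(-\frac c\e\,\frac{|x-\tilde x_\e|}{1+|x-\tilde x_\e|}\Big)\,\Gamma(2+|x|),\qquad x\in\RN.
\]
\end{itemize}
In case (a), $\tilde u_\e\in H^1(\RN)$.
\end{theorem}

\begin{remark}
Consider \eqref{S} with $V<0$ on a closed ball. For small $\e$, testing with the first Dirichlet eigenfunction of the ball shows that a solution of one sign vanishes there. By unique continuation, $\tilde u_\e$ must therefore change sign in the ball. If also $\liminf_{|x|\to\infty}V>0$, the number of negative eigenvalues of $-\e^2\Delta+V$ is of order $\e^{-N}$, and $0$ is an eigenvalue for a sequence $\e_j\to0$. In other singular perturbation problems such resonances are often handled by discarding values of $\e$, as in \cite{MM}. Here no value is discarded.
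\end{remark}

\begin{remark}
A condition at infinity is unavoidable. If $V=V_\infty+o(|x|^{-1})$ with $V_\infty<0$, then by Kato's theorem \cite{K} equation \eqref{S} has no nontrivial $L^2$ solution with $|u|^{p-1}=o(|x|^{-1})$. For \eqref{S}, the three cases of $(V_2)$ are the conditions used for nonnegative potentials in \cite{AMR}, \cite{MVS} and \cite{BB}. We treat only power nonlinearities and local minima. Maxima and saddle points of $V$ are not covered.
\end{remark}

Our starting point is the scheme of Chen and Zou \cite{CZ}, which builds on \cite{DF,MVS,BB}. Outside the well the nonlinear energy is truncated to quadratic growth, with a small coefficient that decays like $(|x|^2\log|x|)^{-1}$. A barrier then shows that the truncation is inactive. In those papers the truncation makes the exterior problem coercive. In our setting no truncation can do this, and no comparison principle holds between the well and infinity. We use the truncation for another purpose: it bounds by $C\e^{-N}$ the genus of the set where the exterior energy is negative. We then truncate the interaction between the well and the exterior at an exponentially small height $\eta$. Since the exterior energy is even, a Borsuk--Ulam argument (Theorem \ref{abs}) gives a critical value within $C\e^{-N}\eta$ of the mountain pass level of the well. This leaves so little energy outside the well that the first truncation is inactive on bounded sets. A barrier is needed only near infinity.

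We also use the dual action principle \cite{CE} and Agmon's weighted estimates \cite{A}. Theorem \ref{abs} is in the spirit of the perturbation from symmetry method of Bahri--Berestycki \cite{BaBe} and Struwe \cite{St}. Its last step is the classical homological proof of the Borsuk--Ulam theorem \cite{H,Wa}.

We use the following notation. Spinor space is viewed as a real Euclidean space, $\ip\cdot\cdot$ is the real $L^2$ pairing or its extension by duality, and $|\cdot|_r$ is the $L^r$ norm. For $A\subset\RN$ let $A_\e=\{x:\e x\in A\}$, $A^r=\{x:\dist(x,A)<r\}$ and $A^r_\e=(A^r)_\e$. For a potential we write $V_\e(x)=V(\e x)$. Positive constants $c,C$ may change from line to line and do not depend on $\e$, which is always small. Thus $\e^{-C}$ stands for a polynomial bound.

\section{The constant coefficient problem}

\noindent{\bf Proof of Proposition \ref{prop}.}
The spectrum of $P$ is $[0,\infty)$ or $\R\setminus(-1,1)$. For $\la\in\cG$ the map $P+\la:H^{\ell/2}\to H^{-\ell/2}$ is an isomorphism, so $S(\la)<\infty$ by Sobolev's inequality. Since $P+\la$ has positive spectrum, $S(\la)>0$.

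Let $\la<\mu$ in $\cG$. There is $c>0$ such that, for all $t$ in the spectrum of $P$,
\[
\frac1{t+\la}-\frac1{t+\mu}=\frac{\mu-\la}{(t+\la)(t+\mu)}\ge\frac c{(t+\mu)^2}.
\]
Let $(\vp_j)$ be a maximizing sequence for $S(\mu)$ and $u_j=(P+\mu)^{-1}\vp_j$. Then
\[
S(\la)\ge\ip{\vp_j}{u_j}+c|u_j|_2^2 .
\]
The sequence $(u_j)$ is bounded in $H^{\ell/2}$, and $|u_j|_q\ge\ip{\vp_j}{u_j}\to S(\mu)>0$. As $q$ is subcritical, interpolation gives $\liminf|u_j|_2>0$. Hence $S(\la)>S(\mu)$.

For the second assertion put $\vp=\chi|U|^{p-1}U$ and $J=\int\chi|U|^q$. Then $J>0$ because $U\neq0$, and $|\vp|_{q'}^{q'}\le J$. So $J=\ip\vp{(P+\la)^{-1}\vp}\le S(\la)J^{2/q'}$, which means $\theta J\ge m(\la)$. \hfill$\square$

\section{A critical point theorem}

The next result says that a mountain pass level moves very little when the functional is weakly coupled to an even functional, however degenerate the latter is.

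\begin{theorem}\label{abs}
Let $X,Y$ be real Banach spaces, $A\in C(X,\R)$, $\Psi\in C(Y,\R)$ and $I\in C^1(X\times Y,\R)$. Let $n\ge1$ be an integer, $c_0\in\R$, $\eta>0$ and $\tau=(2n+4)\eta$. Assume that
\begin{itemize}
\item[(1)] there are $0<r_0<r_1$ and a unit vector $v_0\in X$ such that $A(v)\ge c_0$ for $\|v\|=r_0$, $A(tv_0)\le c_0$ for $0\le t\le r_1$, and $A(0),A(r_1v_0)\le c_0-\tau$;
\item[(2)] $\Psi$ is even, $\Psi(0)=0$, and $\Psi\ge0$ on a closed subspace of codimension at most $n$;
\item[(3)] $|I(v,w)-A(v)-\Psi(w)|\le\eta$ on $X\times Y$, and $I$ satisfies the Palais--Smale condition.
\end{itemize}
Then $I$ has a critical value in $[c_0-\tau,c_0+\tau]$.
\end{theorem}

\begin{proof}
Suppose not. We use singular homology with coefficients in $\mathbb Z_2$. For $a\in\R$ define the open sets
\[
Y_a=\{\Psi<a\},\quad E_a=\{I<c_0+a+\eta\},\quad F_a=(\R\times Y_a)\cup\big((\R\setminus\{r_0\})\times Y\big).
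\]
Put $a_j=(2j+1)\eta$ and $b_j=a_j-\tau$ for $0\le j\le n+1$. Note that $b_{n+1}=-\eta<0$.

{\it Step 1. For $0\le j\le n$, the inclusion $(Y_{a_j},Y_{b_j})\subset(Y_{a_{j+1}},Y_{b_{j+1}})$ induces the zero map in homology.}

Write $a,b,a',b'$ for $a_j,b_j,a_{j+1},b_{j+1}$. The levels defining $E_a$ and $E_b$ lie in $(c_0-\tau,c_0+\tau)$, so the deformation lemma gives $H_*(E_a,E_b)=0$. By (1) and (3), the formulas $(t,w)\mapsto(tv_0,w)$ and $(v,w)\mapsto(\|v\|,w)$ define maps of pairs
\[
([0,r_1],\{0,r_1\})\times(Y_a,Y_b)\longrightarrow(E_a,E_b)\longrightarrow(F_{a'},F_{b'}).
\]
Their composition is the inclusion, which therefore vanishes in homology. This inclusion also factors through
\[
(\R,\R\setminus\{r_0\})\times(Y_{a'},Y_{b'})=\big(\R\times Y_{a'},\,(\R\times Y_{a'})\cap F_{b'}\big)\subset(F_{a'},F_{b'}).
\]
The last inclusion is an excision, since $F_{a'}$ is the union of the open sets $\R\times Y_{a'}$ and $F_{b'}$. The generator of $H_1([0,r_1],\{0,r_1\})$ is sent to the generator $\omega$ of $H_1(\R,\R\setminus\{r_0\})$. So if $\xi'\in H_*(Y_{a'},Y_{b'})$ comes from $H_*(Y_a,Y_b)$, then $\omega\times\xi'=0$. By the K\"unneth formula, $\xi'=0$.

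{\it Step 2. Construction of chains.} Let $\iota$ be the chain map induced by $w\mapsto-w$, so that $(1+\iota)^2=0$. Let $z_0$ be the $0$-simplex at $0\in Y_{a_0}$. Then $(1+\iota)z_0=0$. Suppose that $j\le n$ and that $z_j$ is a relative $j$-cycle of $(Y_{a_j},Y_{b_j})$ with $(1+\iota)z_j=0$. By Step 1,
\[
z_j=\partial f_{j+1}+e_j
\]
for chains $f_{j+1}$ in $Y_{a_{j+1}}$ and $e_j$ in $Y_{b_{j+1}}$. Set $z_{j+1}=(1+\iota)f_{j+1}$. Then $\partial z_{j+1}=(1+\iota)e_j$ and $(1+\iota)z_{j+1}=0$, so the construction continues. Since $\partial e_j=\partial z_j$, we obtain chains $e_0,\dots,e_n$ in $\{\Psi<0\}$ such that
\begin{equation}\label{chains}
e_0\text{ has augmentation }1,\qquad\partial e_j=(1+\iota)e_{j-1}\quad(1\le j\le n).
\end{equation}

{\it Step 3. Conclusion.} By (2) there is a bounded linear map $Y\to\R^n$ without zeros on $\{\Psi<0\}$. It gives an odd map $\{\Psi<0\}\to S^{n-1}$, so there are chains satisfying \eqref{chains} in $S^{n-1}$. Let $\pi:S^{n-1}\to\R{\rm P}^{n-1}$ be the projection. In the exact transfer sequence
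\[
0\to C_*(\R{\rm P}^{n-1})\xrightarrow{\ \rm tr\ }C_*(S^{n-1})\xrightarrow{\ \pi\ }C_*(\R{\rm P}^{n-1})\to0
\]
one has ${\rm tr}\circ\pi=1+\iota$; see \cite[Section 2.B]{H}. By \eqref{chains} each $\pi e_j$ is a cycle, and the connecting homomorphism sends $[\pi e_j]$ to $[\pi e_{j-1}]$. As $[\pi e_0]\ne0$, we get $[\pi e_n]\neq0$. This contradicts $H_n(\R{\rm P}^{n-1})=0$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

From now on $(V_1)$--$(V_2)$ hold. With $L=P+V_\e$ and $u(x)=\tilde u(\e x)$, the equation becomes
\begin{equation}\label{res}
Lu=|u|^{p-1}u\quad\text{in }\RN.
\end{equation}
We may assume $0\in\cM$. Replacing $O$ by $\{x\in O:V(x)<V_0+c\}$ with $c$ small, we may also assume $V(\overline O)\subset\cG$. Fix $d>0$ and a compact interval $\cG_0\subset\cG$ such that
\[
V(O^{5d})\subset\cG_0,\qquad\dist(\cM,\RN\setminus O)\ge2d.
\]
Fix a ball $B=B(0,R)\supset O^{5d}$, $R\ge3$, outside which the lower bound in $(V_2)$ holds pointwise. Let $V^*(x)$ be the point of $\cG_0$ nearest to $V(x)$. Put $W=V^*$ in $B$, $W=V$ outside $B$, and $Q=W-V$. Let $\Omega=(\overline O)_\e$, let $\chi$ be its characteristic function, and set
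\[
\varrho(x)=(1+|\e x|^2)^{-1/2},\qquad k(x)=\frac{1-\chi(x)}{(3+|\e x|)^2\log(3+|\e x|)}.
\]
Then $k\le\varrho^2\le1$. The function $Q_\e$ vanishes outside $B_\e$, and $|Q_\e|\le Ck$.

\begin{lemma}\label{agmon}
(i) Let $\omega\ge0$ be Lipschitz with compact support, and let $y$ be of class $H^\ell$ near this support. Let $a$ be a bounded measurable function with $\nu(a)\ge0$ on the support. Then
\begin{equation}\label{cacc}
\int\nu(a)\,\omega^2|y|^2\le2\int\omega^2|(P+a)y|\,|y|+4\int|\nabla\omega|^2|y|^2 .
\end{equation}
(ii) There are $\sigma,\kappa,C>0$, depending only on $\cG_0$, with the following property. Let $\Sigma\subset O^{5d}_\e$ be open, and let $y\in L^2(\Sigma)\cap H^\ell_{loc}(\Sigma)$ be a function, or a pair of functions, with $|Ly|\le\sigma|y|+f$ in $\Sigma$. Then for $r\ge1$,
\[
\|y\|_{L^2(\{\dist(\cdot,\RN\setminus\Sigma)\ge r\})}\le C\big(\|f\|_{L^2(\Sigma)}+e^{-\kappa r}\|y\|_{L^2(\Sigma)}\big).
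\]
\end{lemma}

\begin{proof}
(i) For $P=-\Delta$ use the identity
\[
\ip{(P+a)y}{\omega^2y}=\int|\nabla(\omega y)|^2+a\omega^2y^2-|\nabla\omega|^2y^2 .
\]
In the Dirac case let $y_\pm=\frac12(1\pm\beta)y$. The matrices $M_j=-i\beta\alpha_j$ are Hermitian, so integration by parts gives
\[
\ip{(P+a)y}{\omega^2\beta y}=\int\omega^2\big((1+a)|y_+|^2+(1-a)|y_-|^2\big)-\sum_j\int\omega\,\partial_j\omega\;M_jy\cdot y .
\]
Since $M_j$ anticommutes with $\beta$, the last sum is at most $2\int\omega|\nabla\omega||y_+||y_-|$ in modulus. Both numbers $1\pm a$ are nonnegative and one of them is at least $1$. By Young's inequality, the sum is thus bounded by half of the first integral plus $2\int|\nabla\omega|^2|y|^2$. This proves \eqref{cacc}.

(ii) Take $a=V_\e$ and
\[
\omega=\big(e^{\kappa\min\{\dist(\cdot,\RN\setminus\Sigma),\,r\}}-e^{\kappa/2}\big)^+,
\]
so that $|\nabla\omega|\le\kappa(\omega+e^{\kappa/2})$. With $\nu_0=\min_{\cG_0}\nu>0$, \eqref{cacc} gives
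\[
(\nu_0-2\sigma-8\kappa^2)|\omega y|_2^2\le2|\omega f|_2|\omega y|_2+C\|y\|_{L^2(\Sigma)}^2 .
\]
Choose $2\sigma+8\kappa^2\le\nu_0/2$. On the set in question $\omega$ equals $e^{\kappa r}-e^{\kappa/2}\ge ce^{\kappa r}$, and it is nowhere larger. The claim follows.
\end{proof}

We next define a Hilbert space $H$ with norm $\|\cdot\|$. For \eqref{S} it is the completion of $C_0^\infty(\RN)$ under $\|u\|^2=\int|\nabla u|^2+W_\e u^2$. For \eqref{D} it is $\{u:\varrho u\in H^{1/2}\}$ with $\|u\|=\|\varrho u\|_{H^{1/2}}$. In both cases
\begin{equation}\label{emb}
|\varrho u|_2\le C\e^{-1}\|u\|,\qquad\|u\|_{L^2(B_\e)}+\|u\|_{L^q(B_\e)}\le C\|u\|.
\end{equation}
For \eqref{S}, the first bound follows from $W_\e\ge c\varrho^2$ in case (a), and from Hardy's inequality in cases (b) and (c). The embedding $H\subset L^q(B_\e)$ is compact. So is the map $u\mapsto k^{1/2}u$ from $H$ to $L^2$, because $k/\varrho^2\to0$ at infinity.

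\begin{lemma}\label{ref}
(i) There is a symmetric operator $\cR:H^*\to H$ with $\|\cR\|\le C$ such that $(P+W_\e)\cR f=f$ in the sense of distributions.

(ii) For each $t>0$ there is a subspace of $H$ of codimension at most $C_t\e^{-N}$ on which $\|u\|_{L^2(B_\e)}\le t\|u\|$.
\end{lemma}

\begin{proof}
(i) For \eqref{S} take the Riesz isomorphism. For \eqref{D} and $0<t<1$, the operator $\cR_t=(P+tW_\e)^{-1}:L^2\to H^1$ exists, and $\nu(tW_\e)\ge\nu(W_\e)\ge c\varrho^2$. Letting $\omega\to1$ in \eqref{cacc}, we get $|\varrho\cR_tf|_2\le C|\varrho^{-1}f|_2$. By the equation and $|\nabla\varrho|\le\varrho$, the symmetric operator $\varrho\cR_t\varrho$ is then bounded from $L^2$ to $H^1$, uniformly in $t$ and $\e$. By duality and interpolation it is uniformly bounded from $H^{-1/2}$ to $H^{1/2}$. In other words $\|\cR_t\|_{H^*\to H}\le C$. Let $\cR$ be a limit of $\cR_t$ in the weak operator topology along a sequence $t\to1$.

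(ii) Cover $B_\e$ by at most $C(r\e)^{-N}$ disjoint cubes of side $r\le1$. Require that $u$, or $\varrho u$ in the Dirac case, have mean zero on each cube. Poincar\'e's inequality in $H^1$ or $H^{1/2}$ gives $\|u\|_{L^2(B_\e)}\le Cr^{\ell/2}\|u\|$. Now take $r$ small.
\end{proof}

The penalization weight will be $\delta k$. Its height $\delta$ is a free parameter, and we use it, rather than $\e$, to avoid resonance. Let
\[
X=L^{q'}(\Omega),\qquad Y=L^2(\RN\setminus\Omega),
\]
with functions extended by zero.

\begin{lemma}\label{K}
There are an integer $1\le n\le C\e^{-N}$, a number $\delta\in[\e^{N+3},2\e^{N+3}]$ and a symmetric operator $K:H^*\to H$ such that, with $\g:=\delta k$,
\begin{itemize}
\item[(i)] $(L+\g)Kf=f$ in the sense of distributions, and $\|K\|\le\e^{-C}$;
\item[(ii)] the compact self-adjoint operator $T=\g^{1/2}K\g^{1/2}$ on $Y$ has at most $n$ eigenvalues larger than $\frac12$, counted with multiplicity, and $\|(T-\frac12)^{-1}\|\le34n$.
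\end{itemize}
\end{lemma}

\begin{proof}
Call $\mu\in\R$ singular if $u=\cR((Q_\e+\mu k)u)$ for some $u\in H\setminus\{0\}$. Such an eigenfunction has $k^{1/2}u\ne0$, since $|Q_\e|\le Ck$. By the symmetry of $\cR$, eigenfunctions for different $\mu$ are orthogonal in $L^2(k\,dx)$.

Let $\mathcal E$ be the span of the eigenfunctions with $|\mu|\le3\e^{N+3}$. Each $u\in\mathcal E$ satisfies $u=\cR(Q_\e u+ku')$ for some $u'$ with $|k^{1/2}u'|_2\le3\e^{N+3}|k^{1/2}u|_2$. By \eqref{emb},
\[
\|u\|\le C\|u\|_{L^2(B_\e)}+C\e^{N+1}\|u\|.
\]
So $\mathcal E$ meets the subspace of Lemma \ref{ref}(ii) only at $0$, if $t$ is a small constant. Hence $n:=1+\dim\mathcal E\le C\e^{-N}$. We can therefore choose $\delta\in[\e^{N+3},2\e^{N+3}]$ such that
\begin{equation}\label{gap}
|\mu\pm\delta|\ge\frac{\e^{N+3}}{4n}\ge\frac\delta{8n}\quad\text{for every singular }\mu .
\end{equation}

Put $\widetilde Q=Q_\e-\g$. By the Fredholm alternative, the equation $u=\cR(f+\widetilde Qu)$ has a unique solution $u=:Kf$ for each $f\in H^*$. Then $(L+\g)Kf=f$, and $K$ is symmetric because $\cR$ is.

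If $Tw=\la w$ with $\la\ne0$, then $u=K\g^{1/2}w$ satisfies $\g^{1/2}u=\la w$. So $w\mapsto u$ maps this eigenspace injectively into the space of eigenfunctions with $\mu=\delta(1/\la-1)$. Thus
\[
\la=\frac\delta{\delta+\mu},\qquad\la-\frac12=\frac{\delta-\mu}{2(\delta+\mu)}.
\]
In particular $\la>\frac12$ only if $|\mu|<\delta$. By \eqref{gap}, $|\la|\le8n$ and $|\delta+\mu|\le17n|\delta-\mu|$. This proves (ii), and also $\|T\|\le8n$.

Finally let $u=Kf$ and $u_0=\cR f$. By \eqref{emb}, $\widetilde Qu_0=k^{1/2}w$ for some $w\in Y$ with $|w|_2\le C\|u_0\|$. Since $u-u_0=K\widetilde Qu_0$, we have $k^{1/2}(u-u_0)=\delta^{-1}Tw$. Hence $|k^{1/2}u|_2\le\e^{-C}\|f\|_{H^*}$. As $\|\widetilde Qu\|_{H^*}\le C|k^{1/2}u|_2$, the equation for $u$ gives $\|K\|\le\e^{-C}$.
\end{proof}

Define
\[
S_\e:=\sup_{\vp\in X,\ |\vp|_{q'}=1}\ip\vp{K\vp},\qquad c_\e:=\theta S_\e^{-\frac q{q-2}}.
\]

\begin{lemma}\label{level}
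For $\vp\in X$ we have $\|K\vp\|_{L^2(O^{4d}_\e)}\le C|\vp|_{q'}$. The supremum $S_\e$ is attained, and $c\le c_\e\le m(V_0)+o(1)$ as $\e\to0$.
\end{lemma}

\begin{proof}
Since $V^*$ takes values in $\cG_0$, the operator $L_*=P+V^*_\e:H^{\ell/2}\to H^{-\ell/2}$ has a uniformly bounded inverse. Let $y=K\vp-L_*^{-1}\vp$. In $O^{5d}_\e$ we have $L=L_*$, hence $Ly=-\g K\vp$ and $|Ly|\le\delta|y|+\delta|L_*^{-1}\vp|$. Lemmas \ref{agmon} and \ref{K} give
\[
\|y\|_{L^2(O^{4d}_\e)}\le C(\delta+e^{-\kappa d/\e}\e^{-C})|\vp|_{q'}\le C\delta|\vp|_{q'} ,
\]
which proves the first claim. The same bound holds for $Py$. By interior $H^\ell$ estimates it holds for $\|y\|_{L^q(\Omega)}$ too. Therefore
\[
\ip\vp{K\vp}=\ip\vp{L_*^{-1}\vp}+O(\delta)|\vp|_{q'}^2 ,
\]
and $S_\e\le C$. A fixed $\vp\in C_0^\infty(\RN)$ lies in $X$ for small $\e$. As $V(0)=V_0$, dominated convergence gives
\[
L_*^{-1}\vp-(P+V_0)^{-1}\vp=L_*^{-1}(V_0-V^*_\e)(P+V_0)^{-1}\vp\to0\quad\text{in }H^{\ell/2}.
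\]
So $\liminf S_\e\ge S(V_0)>0$. The supremum is attained because it is positive and $K:X\to L^q(\Omega)$ is compact.
\end{proof}

We now truncate the nonlinearity. For $x\notin\Omega$ let
\[
g(x,\xi)=\min\{|\xi|^{p-1},\g(x)\}\,\xi,\qquad
F(x,\xi)=\tfrac12\g(x)|\xi|^2+\int_0^{|\xi|}\min\{t^{p-1},\g(x)\}\,t\,dt .
\]
The penalized problem is
\begin{equation}\label{pen}
Lu=\chi|u|^{p-1}u+(1-\chi)g(x,u)\quad\text{in }\RN,
\end{equation}
and we study it in dual form. The map $\nabla_\xi F=\g\xi+g(x,\xi)$ is strongly monotone with constant $\g$ and Lipschitz with constant $q\g$. So each $w\in Y$ determines a function $z_w$ on $\RN\setminus\Omega$ by
\[
\g z_w+g(x,z_w)=\g^{1/2}w .
\]
Let $F^*$ be the Legendre transform of $F$ in $\xi$, and put $G(w)=\int_{\RN\setminus\Omega}F^*(x,\g^{1/2}w)$. Then $G\in C^1(Y,\R)$ is even, $G(0)=0$ and $G'(w)=\g^{1/2}z_w$. From $F\le\g|\xi|^2$ and the properties of $\nabla_\xi F$ we get
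\begin{equation}\label{G1}
G(w)\ge\tfrac14|w|_2^2,\qquad\ip{G'(w)-G'(\tilde w)}{w-\tilde w}\ge q^{-2}|w-\tilde w|_2^2 .
\end{equation}
A direct computation gives
\begin{equation}\label{G2}
G(w)-\tfrac12\ip{G'(w)}w=\theta\int_{\RN\setminus\Omega}\min\{|z_w|^q,\g^{\frac q{q-2}}\}.
\end{equation}
Moreover $G'(w)-\frac12w=\frac12\g^{-1/2}(\g-|z_w|^{p-1})^+z_w$. Since $\frac{2q}{q-2}>N$, it follows that
\begin{equation}\label{G3}
|G'(w)-\tfrac12w|_2^2\le\int\g^{\frac q{q-2}}\le C\delta\e^{-N}\le C\e^3 .
\end{equation}

For $(\vp,w)\in X\times Y$ define
\begin{gather*}
A(\vp)=\tfrac1{q'}|\vp|_{q'}^{q'}-\tfrac12\ip\vp{K\vp},\qquad\Psi(w)=G(w)-\tfrac12\ip w{Tw},\\
D(\vp,w)=-\ip\vp{K\g^{1/2}w}.
\end{gather*}
The dual functional of \eqref{pen} is $A+\Psi+D$. We truncate the interaction $D$ as well. Let
\[
\eta:=e^{-\kappa d/(2\e)} .
\]
Choose $\Theta\in C^1(\R)$ with $0\le\Theta'\le1$, $\Theta(t)=t$ for $|t|\le\eta/2$, and $\Theta'(t)=0$ for $|t|\ge\eta$. Then $|\Theta(t)|\le\eta$ and $|t\Theta'(t)|\le\eta$. Set
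\[
I(\vp,w):=A(\vp)+\Psi(w)+\Theta(D(\vp,w)).
\]
Then $I\in C^1(X\times Y,\R)$, and by \eqref{G2},
\begin{equation}\label{id}
\Big|I(\vp,w)-\tfrac12I'(\vp,w)(\vp,w)-\theta|\vp|_{q'}^{q'}-\theta\int_{\RN\setminus\Omega}\min\{|z_w|^q,\g^{\frac q{q-2}}\}\Big|\le2\eta .
\end{equation}
Also
\[
\partial_wI=(\tfrac12-T)w+(G'(w)-\tfrac12w)-\Theta'(D)\g^{1/2}K\vp .
\]
So Lemma \ref{K} and \eqref{G3} give
\begin{equation}\label{wb}
|w|_2\le\e^{-C}\big(1+|\vp|_{q'}+|\partial_wI(\vp,w)|_2\big).
\end{equation}

\begin{lemma}\label{crit}
For every small $\e$, $I$ has a critical point $(\vp,w)$ with
\[
|I(\vp,w)-c_\e|\le(2n+4)\eta .
\]
\end{lemma}

\begin{proof}
Fix $\e$ and let $(\vp_j,w_j)$ be a Palais--Smale sequence. By \eqref{id} and \eqref{wb}, $|\vp_j|_{q'}^{q'}\le C_\e(1+|\vp_j|_{q'})$. So $(\vp_j)$, and then $(w_j)$, is bounded. All terms of $I'$ that contain $K$ are compact. Hence, along a subsequence, $|\vp_j|^{q'-2}\vp_j$ converges in $L^q(\Omega)$ and $G'(w_j)$ converges in $Y$. It follows that $\vp_j$ converges in $X$, and by \eqref{G1} that $w_j$ converges in $Y$. This verifies (3) of Theorem \ref{abs}.

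We have $A(\vp)\ge t^{q'}/q'-S_\e t^2/2$ when $|\vp|_{q'}=t$, with equality along the ray through a maximizer for $S_\e$. As a function of $t\ge0$, the right side vanishes at $0$, has maximum $c_\e$, and tends to $-\infty$. Since $c_\e\ge c$ and $n\eta\to0$, (1) holds with $c_0=c_\e$.

By \eqref{G1}, $\Psi\ge0$ on the spectral subspace of $T$ for $(-\infty,\frac12]$. Its codimension is at most $n$, so (2) holds and Theorem \ref{abs} applies.
\end{proof}

Fix such a critical point for each small $\e$, and write
\[
t_\e=\Theta'(D(\vp,w))\in[0,1],\quad\psi=\g^{1/2}w,\quad u_1=K\vp,\quad u_2=K\psi,\quad u=u_1+t_\e u_2 .
\]
The equation $I'(\vp,w)=0$ says that
\begin{equation}\label{EL}
\vp=\chi|u|^{p-1}u,\qquad z_w=t_\e u_1+u_2\quad\text{in }\RN\setminus\Omega .
\end{equation}
By \eqref{id}, \eqref{G3} and Lemma \ref{level},
\begin{equation}\label{en}
c\le\theta\int_\Omega|u|^q=\theta|\vp|_{q'}^{q'}\le m(V_0)+o(1).
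\end{equation}
Then \eqref{wb} and Lemma \ref{K} give
\begin{equation}\label{poly}
|\psi|_2+\|u_1\|+\|u_2\|\le\e^{-C}.
\end{equation}
Furthermore $Lu_1=\vp-\g u_1$, $Lu_2=\psi-\g u_2$ and $|\psi|\le2\g(|u_1|+|u_2|)$. So the pair $y=(u_1,u_2)$ satisfies
\begin{equation}\label{Ly}
|Ly|\le C(\chi|u|^{p-1}+\delta)|y| .
\end{equation}

\begin{lemma}\label{conc}
The pair $y$ is bounded in $L^2(O^{3d}_\e)$ and in $L^\infty(O^{2d}_\e)$, uniformly in $\e$. Let $x_\e$ be a maximum point of $|u|$ in $\Omega$. Then:
\begin{itemize}
\item[(i)] $|u(x_\e)|\ge c$ and $\dist(\e x_\e,\cM)\to0$;
\item[(ii)] up to subsequences, $u(x_\e+\cdot)$ converges locally uniformly to a least energy solution of \eqref{lim} with $\la=V_0$;
\item[(iii)] for each $a>0$ there is $\rho>0$ such that $|u|\le a$ in $\Omega\setminus B(x_\e,\rho)$ for all small $\e$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{level}, $u_1$ is bounded in $L^2(O^{4d}_\e)$. Since $|Lu_2|\le3\delta|u_2|+2\delta|u_1|$, Lemma \ref{agmon} and \eqref{poly} give $\|u_2\|_{L^2(O^{3d}_\e)}\le C\delta$. Consequently $y$ and $Py$ are uniformly bounded in $L^{q'}$ on unit balls contained in $O^{3d}_\e$. The operator $P$ is elliptic of order $\ell$, and $\frac1{q'}-\frac\ell N<\frac1q$. So interior estimates bound $y$ in $L^q$ on smaller balls. By \eqref{Ly}, $|Py|\le C(|y|+|y|^p)$ there. As $(p-1)/q<\ell/N$, the usual subcritical bootstrap bounds $y$ locally in $W^{\ell,r}$ for every $r<\infty$. Thus $y$ is uniformly bounded and equicontinuous on $O^{2d}_\e$. The $L^2$ bound and \eqref{en} now give $|u(x_\e)|\ge c$.

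Consider any sequence $\e\to0$ and points $x'_\e\in\Omega$ with $\liminf|u(x'_\e)|>0$. Along a subsequence, $\e x'_\e\to x_0\in\overline O$, $u(x'_\e+\cdot)\to U$ locally uniformly, and $\chi(x'_\e+\cdot)\to\chi_0$ weakly$^*$ in $L^\infty$. Here $0\le\chi_0\le1$ and $0\ne U\in L^2\cap L^\infty$. Since $Lu=\chi|u|^{p-1}u+O(\delta)$ in $O^{2d}_\e$, we have
\[
(P+V(x_0))U=\chi_0|U|^{p-1}U ,
\]
and so $U\in H^\ell$. By Proposition \ref{prop} and \eqref{en},
\[
m(V(x_0))\le\theta\int\chi_0|U|^q=\lim_{\rho\to\infty}\lim_{\e\to0}\theta\int_{B(x'_\e,\rho)}\chi|u|^q\le m(V_0).
\]
As $m$ is strictly increasing, $V(x_0)=V_0$. By $(V_1)$, $x_0\in\cM\subset O$. Hence $\chi_0\equiv1$ and $U$ has energy $m(V_0)$. Taking $x'_\e=x_\e$ proves (i) and (ii).

If (iii) failed, there would be such a sequence with $|x'_\e-x_\e|\to\infty$. The two sequences would each contribute $m(V_0)$ to $\theta\int_\Omega|u|^q$, contradicting \eqref{en}.
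\end{proof}

We first remove the truncation of the interaction.

\begin{lemma}\label{first}
For small $\e$ we have $|D(\vp,w)|\le\eta/2$. Consequently $t_\e=1$, $z_w=u$ outside $\Omega$, and $u$ solves \eqref{pen}.
\end{lemma}

\begin{proof}
By \eqref{Ly} and Lemma \ref{conc}(iii), there is a fixed $\rho$ such that $|Ly|\le\sigma|y|$ in $\Sigma=O^{3d}_\e\setminus\overline{B(x_\e,\rho)}$. Lemma \ref{agmon} gives
\begin{equation}\label{dec}
\|y\|_{L^2(\{\dist(\cdot,\RN\setminus\Sigma)\ge r\})}\le Ce^{-\kappa r},\qquad r\ge1 .
\end{equation}
By Lemma \ref{conc}(i), $\dist(x_\e,\RN\setminus\Omega)\ge\rho+d/\e$ for small $\e$. So
\[
\|u_1\|_{L^2(O^{2d}_\e\setminus\Omega)}\le Ce^{-\kappa d/\e}=C\eta^2 .
\]
Take $\zeta\in C_0^\infty(O^{2d}_\e)$, equal to $1$ on $O^d_\e$, with uniformly bounded $C^2$ norm. Then
\[
-D(\vp,w)=\ip\vp{\zeta u_2}=\ip{u_1}{(L+\g)(\zeta u_2)}=\ip{u_1}{\zeta\psi+[P,\zeta]u_2}.
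\]
The function $\zeta\psi+[P,\zeta]u_2$ vanishes outside $O^{2d}_\e\setminus\Omega$, and by \eqref{poly} its $L^2$ norm is at most $\e^{-C}$. Hence $|D(\vp,w)|\le\e^{-C}\eta^2\le\eta/2$. The remaining claims follow from \eqref{EL} and $(L+\g)u=\vp+\psi$.
\end{proof}

The next lemma carries the decay across the region where $V\notin\cG$. It is here that the accuracy of the level in Lemma \ref{crit} is needed.

\begin{lemma}\label{second}
For small $\e$ we have $|u(x)|\le Ce^{-c|x-x_\e|}$ whenever $|\e x|\le R+2$.
\end{lemma}

\begin{proof}
By \eqref{EL} and Lemma \ref{first},
\[
|\vp|_{q'}^{q'}=\ip\vp u=\ip\vp{K\vp}-D(\vp,w)\le S_\e|\vp|_{q'}^2+\eta .
\]
Both $S_\e$ and $|\vp|_{q'}$ lie between positive constants. So $|\vp|_{q'}^{2-q'}\ge(1-C\eta)/S_\e$, and hence $\theta|\vp|_{q'}^{q'}\ge c_\e-C\eta$. Inserting this in \eqref{id} and using Lemma \ref{crit}, we get
\begin{equation}\label{key}
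\int_{\RN\setminus\Omega}\min\{|u|^q,\g^{\frac q{q-2}}\}\le Cn\eta .
\end{equation}

By \eqref{pen} and the boundedness of $u$ in $\Omega$, we have $|Pu|\le C|u|$ for $|\e x|\le R+4$. Interior estimates give
\begin{equation}\label{mv}
|u(x)|\le C\|u\|_{L^2(B(x,1))}\quad\text{for }|\e x|\le R+3 .
\end{equation}
Let $Z=\{|\e x|\le R+3\}\setminus\Omega$. On $Z$ we have $\g\ge c\e^{N+3}$, and $|u|\le\e^{-C}$ by \eqref{emb}, \eqref{poly} and \eqref{mv}. Therefore $|u|^q\le\e^{-C}\min\{|u|^q,\g^{q/(q-2)}\}$ on $Z$, and \eqref{key} yields $\int_Z|u|^q\le\e^{-C}\eta$. By \eqref{mv} and H\"older's inequality,
\[
|u(x)|\le Ce^{-c/\e}\quad\text{for }x\notin O^d_\e,\ |\e x|\le R+2 .
\]
For $x\in O^d_\e$, \eqref{dec}, \eqref{mv} and the boundedness of $u$ give
\[
|u(x)|\le Ce^{-\kappa\min\{|x-x_\e|,\,d/\e\}} .
\]
Since $|x-x_\e|\le C/\e$ in the whole region considered, the lemma follows.
\end{proof}

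\begin{lemma}\label{tail}
For small $\e$ we have $|u(x)|\le Ce^{-c/\e}\Gamma(|\e x|)$ whenever $|\e x|\ge R$.
\end{lemma}

\begin{proof}
By Lemma \ref{second} the bound holds for $R\le|\e x|\le R+2$. Let $\zeta_r$ be a cut-off function, equal to $1$ on $B(0,r)$ and supported in $B(0,2r)$, with $|\nabla\zeta_r|\le C/r$. Since $\varrho u\in L^2$, for fixed $\e$ we have
\begin{equation}\label{cut}
\int|\nabla\zeta_r|^2|u|^2\to0\quad\text{as }r\to\infty .
\end{equation}

{\it The Schr\"odinger equation.} We use barriers as in \cite{BB,CZ,MVS}. At $|x|=r$, the quotient $\Delta\Gamma(|x|)/\Gamma(|x|)$ equals $s(s+2-N)r^{-2}$ in cases (a) and (b). In case (c) it equals
\[
\frac{s(N-2)}{r^2\log r}+\frac{s(s+1)}{r^2\log^2r}.
\]
Put $\Gamma_\e(x)=\Gamma(|\e x|)$. Since $\delta=o(\e^2)$, in each case of $(V_2)$ we obtain $(L-\g)\Gamma_\e\ge0$ for $|\e x|>R$ and small $\e$.

Choose $M=Ce^{-c/\e}$ such that $|u|\le M\Gamma_\e$ for $R\le|\e x|\le R+2$. Let $v=(\pm u-M\Gamma_\e)^+$ outside $B_\e$ and $v=0$ in $B_\e$. Then $0\le v\le|u|$. By \eqref{pen}, $(L-\g)(\pm u-M\Gamma_\e)\le0$ where $v>0$. Testing with $\zeta_r^2v$ and using \eqref{emb}, we find
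\[
(1-C\delta\e^{-2})\|\zeta_rv\|^2\le\int|\nabla\zeta_r|^2|u|^2 .
\]
By \eqref{cut}, $v=0$.

{\it The Dirac equation.} Outside $B_\e$ we have $\nu(V_\e)\ge c\varrho^2$ and $|Lu|\le\delta\varrho^2|u|$. For $j>R+1$ let
\[
\omega_j(x)=\min\{(|\e x|-R)^+,1\}\,\big(\min\{|\e x|,j\}\big)^{s+1}.
\]
Then $|\nabla\omega_j|\le C$ for $|\e x|<R+1$, and $|\nabla\omega_j|\le C\e\varrho\,\omega_j$ for $|\e x|>R+1$, uniformly in $j$. Inequality \eqref{cacc} with $\omega=\zeta_r\omega_j$ gives
\[
(c-2\delta-C\e^2)\int\varrho^2\zeta_r^2\omega_j^2|u|^2\le C\int_{R<|\e x|<R+1}|u|^2+Cj^{2s+2}\int|\nabla\zeta_r|^2|u|^2 .
\]
Letting $r\to\infty$ and then $j\to\infty$, we obtain
\[
\int_{|\e x|>R+1}|\e x|^{2s}|u|^2\le Ce^{-c/\e}.
\]
In this case $V$ is bounded, so \eqref{mv} holds for all $x$. The pointwise bound follows.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{th1}.}
Recall that $\dist(x_\e,\RN\setminus\Omega)\ge d/\e$. By Lemmas \ref{second} and \ref{tail},
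\[
|u(x)|\le Ce^{-c/\e}\,\Gamma(2+|\e x|)\quad\text{for }x\notin\Omega .
\]
The choice of $s$ ensures that $\Gamma(2+|\e x|)^{p-1}\le Ck(x)$ for $x\notin\Omega$. So for every small $\e$,
\[
|u|^{p-1}\le Ce^{-c/\e}k\le\e^{N+3}k\le\g\quad\text{in }\RN\setminus\Omega .
\]
Thus $g(x,u)=|u|^{p-1}u$, and by Lemma \ref{first} the function $u$ solves \eqref{res}. Being bounded, it lies in $W^{\ell,r}_{loc}$ for all $r<\infty$. Since $|u(x_\e)|\ge c$, the point $x_\e$ is a global maximum point of $|u|$.

Set $\tilde u_\e(x)=u(x/\e)$ and $\tilde x_\e=\e x_\e$. Lemmas \ref{second} and \ref{tail} give (iii). Lemma \ref{conc} gives (i) and (ii), the convergence being uniform on $\RN$ because of (iii). In case (a), $u\in L^2$ since $s>N/2$. Finally $\nabla u\in L^2$: for \eqref{S} because $u\in H$, and for \eqref{D} because $|Pu|\le C|u|$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{A} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

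\bibitem{AMR} A. Ambrosetti, A. Malchiodi and D. Ruiz, Bound states of nonlinear Schr\"odinger equations with potentials vanishing at infinity, J. Anal. Math. 98 (2006).

\bibitem{BB} S. Bae and J. Byeon, Standing waves of nonlinear Schr\"odinger equations with optimal conditions for potential and nonlinearity, Commun. Pure Appl. Anal. 12 (2013).

\bibitem{BaBe} A. Bahri and H. Berestycki, A perturbation method in critical point theory and applications, Trans. Amer. Math. Soc. 267 (1981).

\bibitem{BX} T. Bartsch and T. Xu, Strongly localized semiclassical states for nonlinear Dirac equations, arXiv:2006.07545.

\bibitem{BJ} J. Byeon and L. Jeanjean, Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity, Arch. Ration. Mech. Anal. 185 (2007).

\bibitem{BT} J. Byeon and K. Tanaka, Semi-classical standing waves for nonlinear Schr\"odinger equations at structurally stable critical points of the potential, J. Eur. Math. Soc. 15 (2013).

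\bibitem{BW} J. Byeon and Z.-Q. Wang, Standing waves with a critical frequency for nonlinear Schr\"odinger equations, Arch. Ration. Mech. Anal. 165 (2002).

\bibitem{CG} S. Chen and T. Gou, Higher topological type semiclassical states for Sobolev critical Dirac equations with degenerate potential, arXiv:2111.06130.

\bibitem{CZ} Z. Chen and W. Zou, Standing waves for coupled nonlinear Schr\"odinger equations with decaying potentials, J. Math. Phys. 54 (2013).

\bibitem{CE} F. Clarke and I. Ekeland, Hamiltonian trajectories having prescribed minimal period, Comm. Pure Appl. Math. 33 (1980).

\bibitem{DF} M. del Pino and P. Felmer, Local mountain passes for semilinear elliptic problems in unbounded domains, Calc. Var. Partial Differential Equations 4 (1996).

\bibitem{DVS} J. Di Cosmo and J. Van Schaftingen, Stationary solutions of the nonlinear Schr\"odinger equation with fast-decay potentials concentrating around local maxima, arXiv:1109.6773.

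\bibitem{DS} Y. Ding and A. Szulkin, Bound states for semilinear Schr\"odinger equations with sign-changing potential, Calc. Var. Partial Differential Equations 29 (2007).

\bibitem{DW} Y. Ding and J. Wei, Semiclassical states for nonlinear Schr\"odinger equations with sign-changing potentials, J. Funct. Anal. 251 (2007).

\bibitem{DX} Y. Ding and T. Xu, Localized concentration of semi-classical states for nonlinear Dirac equations, Arch. Ration. Mech. Anal. 216 (2015); arXiv:1412.6643.

\bibitem{FT} P. Felmer and J. Torres, Semi-classical limit for the one dimensional nonlinear Schr\"odinger equation, Commun. Contemp. Math. 4 (2002).

\bibitem{FW} A. Floer and A. Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, J. Funct. Anal. 69 (1986).

\bibitem{H} A. Hatcher, {\it Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{K} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, Comm. Pure Appl. Math. 12 (1959).

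\bibitem{MM} A. Malchiodi and M. Montenegro, Boundary concentration phenomena for a singularly perturbed elliptic problem, Comm. Pure Appl. Math. 55 (2002).

\bibitem{MVS} V. Moroz and J. Van Schaftingen, Semiclassical stationary states for nonlinear Schr\"odinger equations with fast decaying potentials, Calc. Var. Partial Differential Equations 37 (2010); arXiv:0902.0722.

\bibitem{St} M. Struwe, Infinitely many critical points for functionals which are not even and applications to superlinear boundary value problems, Manuscripta Math. 32 (1980).

\bibitem{Wa} J. W. Walker, A homology version of the Borsuk--Ulam theorem, Amer. Math. Monthly 90 (1983).

\bibitem{WZ} Z.-Q. Wang and X. Zhang, Semiclassical states for nonlinear Dirac equations with singular potentials, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{ZW} X. Zhang and Z.-Q. Wang, Semiclassical states of nonlinear Dirac equations with degenerate potential, Ann. Mat. Pura Appl. 198 (2019).

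\end{thebibliography}

\end{document}
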